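\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A non H\"older Lyapunov exponent via minors]
{A non H\"older Lyapunov exponent:\\ a short proof via minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P. Duarte, S. Klein and M. Santos found a Schr\"odinger operator over a mixing Markov shift whose integrated density of states does not have modulus of continuity $(\log\frac1r)^{-\beta}$ for any $\beta>2$. They deduced that the Lyapunov exponent is not weak-H\"older continuous at a Bernoulli cocycle introduced by Y. Kifer. We derive both results from a bound on the minors of a symmetric matrix and the mean displacement of the simple random walk. No approximate eigenfunctions and no counting of words are needed. The argument also gives the optimal logarithmic exponent at Kifer's cocycle.
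\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is an example which shows how irregular the Lyapunov exponent (LE) of a random product of matrices can be. The probabilities of the factors are kept fixed, and the LE is regarded as a function of the matrices.

E. Le Page~\cite{LP} proved that this function is H\"older continuous under strong irreducibility and contraction hypotheses. In dimension two, continuity holds with no hypotheses at all, by C. Bocker-Neto and M. Viana~\cite{BV}. E. Y. Tall and M. Viana~\cite{TV} made this quantitative: the pointwise modulus is H\"older where the two exponents differ, and of logarithmic type in general. Tall~\cite{Tall} recently obtained the modulus $(\log\frac1r)^{-1/2}$ at Markov cocycles with equal exponents.

The loss of regularity at a zero exponent is real. P. Duarte, S. Klein and M. Santos~\cite{DKS} exhibited it at the cocycle of Y. Kifer~\cite{Kifer}, in which
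\[
C=\begin{bmatrix}0&-1\\1&0\end{bmatrix}
\qquad\text{and}\qquad
D=\begin{bmatrix}e&0\\0&e^{-1}\end{bmatrix}
\]
are chosen independently with equal probabilities. They realized $C$ and $D$ as transfer matrices of a Schr\"odinger operator, and showed that its integrated density of states (IDS) is very irregular at zero energy. Their proof follows B. Halperin's method, in the form given by B. Simon and M. Taylor~\cite{ST}. One builds quasi-eigenfunctions on special words, estimates the frequency of those words by two enumerations and the central limit theorem, and applies Temple's inequality. A lemma of M. Goldstein and W. Schlag~\cite{GS} on singular integrals then carries the conclusion over to the LE. Starting from this result on the IDS, J. Bezerra, A. Cai, P. Duarte, C. Freijo and S. Klein~\cite[Theorem 5.4]{BCDFK} ruled out the moduli $(\log\frac1r)^{-\beta}$, $\beta>3$, for the LE near $(C,D)$.

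The phenomenon is akin to the singularity found by F. Dyson~\cite{Dyson} in random hopping models. There, and in related models whose transfer matrices commute at a critical energy, exact asymptotics are known. They were obtained from a fine study of the projective dynamics by M. Kotowski and B. Vir\'ag~\cite{KV} and by J. De Moor, C. Sadel and H. Schulz-Baldes~\cite{DSS1,DSS2}.

\medskip

We prove the two theorems of~\cite{DKS} by a different and shorter route, which uses only the \emph{size} of the transfer matrices. A product of $n$ factors $C$, $D$ has an entry whose logarithm is of order $\sqrt n$, and this entry is a minor of the Schr\"odinger operator. Raise all eigenvalues of modulus less than $\ep$ to $\ep$. The determinant so modified dominates every minor, at the price of a factor $\ep^{-1}$ for each deleted site. Cutting the lattice into pieces of length about $n$, we gain $\sqrt n$ and lose $O(\log\frac1\ep)$ per piece in the logarithm. For $n$ a large multiple of $(\log\frac1\ep)^2$ the gain wins. On the other hand, the true determinant does not grow exponentially, since the LE is zero. Hence many eigenvalues must have been raised.

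The example and its decomposition into blocks are taken from~\cite{DKS}. The balance between a gain $\sqrt n$ and a fixed cost per cut is that of the argument of Y. Imry and S.-k. Ma~\cite{IM} for random field models. The explanation of Dyson's singularity by a random walk goes back at least to T. P. Eggarter and R. Riedinger~\cite{ER}.

The proofs are in Sections~\ref{sec:prob}--\ref{sec:thm2}. Section~\ref{sec:opt}, on which they do not depend, shows that the exponents obtained are optimal.

\section{Basic concepts}

\subsection*{Schr\"odinger operators and cocycles}
A bounded, real, stationary and ergodic sequence $(v_j)_{j\in\Z}$ defines an operator on $l^2(\Z)$,
\[
(H\psi)_j=-\psi_{j+1}-\psi_{j-1}+v_j\psi_j ,
\]
and, for each $z\in\C$ and each integer interval $I=[p,q]$, a transfer matrix
\[
A_z^{I}=\begin{bmatrix}v_q-z&-1\\1&0\end{bmatrix}\cdots
\begin{bmatrix}v_p-z&-1\\1&0\end{bmatrix}.
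\]
The LE, written $L(z)$, is the limit of $\frac1n\log\norm{A_z^{[0,n-1]}}$, almost surely and in mean. All norms are Euclidean.

For a finite set $F\subset\Z$, let $H_F$ be the submatrix of $H$ with rows and columns in $F$, and put $\det H_\emptyset=1$. Expanding tridiagonal determinants along the last row gives, by induction on $q>p$, the familiar identity
\begin{equation}\label{entries}
A_0^{[p,q]}=\begin{bmatrix}
\det H_{[p,q]}&-\det H_{[p+1,q]}\\
\det H_{[p,q-1]}&-\det H_{[p+1,q-1]}
\end{bmatrix}.
\end{equation}
The same holds for $A_z^{[p,q]}$ with $H-z$ in place of $H$.

Almost surely, the normalized eigenvalue counting measures of $H_{[0,n-1]}$ converge weakly to a non-random probability measure $dN$ of compact support. Its distribution function $N$ is the IDS. The Thouless formula (see W. Craig and B. Simon~\cite{CS}) states that
\begin{equation}\label{thouless}
\int\log\abs{E-z}\,dN(E)=L(z)\qquad\text{for all } z\in\C .
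\end{equation}

\begin{remark}
Theorems~\ref{thm1} and~\ref{thm2} need only the inequality $\le$ in~\eqref{thouless}, which is elementary. For $z\notin\R$ it holds because $\det(H_{[0,n-1]}-z)$ is an entry of $A_z^{[0,n-1]}$. For real $z$ the integral is then at most $L(z+i\delta)\le\frac1n\EE\log\norm{A_{z+i\delta}^{[0,n-1]}}$, and we let first $\delta\to0$, then $n\to\infty$.
\end{remark}

\subsection*{Random cocycles}
Given $C',D'\in\SL_2(\C)$, we write $L(C',D')$ for the almost sure limit of $\frac1n\log\norm{B_n\cdots B_1}$, where the $B_k$ are independent and equal to $C'$ or $D'$ with probability $\frac12$ each. The distance from this cocycle to $(C,D)$ is $\max\{\norm{C'-C},\norm{D'-D}\}$.

\subsection*{Modulus of continuity}
We use the scale of moduli introduced in~\cite{DKS}.

\begin{definition}
Let $\gamma,\beta\ge1$. A real function $f$ on a metric space is \emph{$(\gamma,\beta)$-log-H\"older continuous at $y_0$} if
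\[
\abs{f(y)-f(y_0)}=O\bigl(e^{-\beta(\log\log\frac1r)^\gamma}\bigr)
\qquad\text{as } r=d(y,y_0)\to0 .
\]
\end{definition}

For $\gamma=1$ this modulus is $(\log\frac1r)^{-\beta}$. H\"older functions satisfy all these conditions, and so do weak-H\"older functions, those with a modulus $e^{-\alpha(\log\frac1r)^\theta}$ for some $\alpha,\theta>0$. A modulus that fails at $y_0$ also fails on every neighborhood of $y_0$.

\section{Main results}

Let $(x_j)_{j\in\Z}$ be the stationary Markov chain on $\{0,a,b,c\}$ which moves from $a$ to $b$, from $b$ to $c$, and from either of $0$, $c$ to either of $0$, $a$ with probability $\frac12$. It is mixing, and its stationary distribution is uniform. From now on the potential is $v_j=\upsilon(x_j)$, where
\[
\upsilon(0)=0,\qquad \upsilon(a)=\upsilon(c)=-e,\qquad \upsilon(b)=-e^{-1}.
\]

\begin{theorem}[{\cite[Theorem 1]{DKS}}]\label{thm1}
There is no $\beta>2$ for which the IDS of this operator is $(1,\beta)$-log-H\"older continuous at $E=0$.
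\end{theorem}

\begin{theorem}\label{thm2}
On pairs of matrices in $\SL_2(\R)$, the LE is not $(\gamma,\beta)$-log-H\"older continuous at $(C,D)$ if $\gamma>1$ or $\beta>1$. Thus it is neither H\"older nor weak-H\"older continuous there.
\end{theorem}

The case $\gamma>1$ is~\cite[Theorem 2]{DKS}.

\medskip

Since $N$ and $L$ are almost sure limits, we may, and always will, condition on the event $x_0\in\{0,a\}$, which has probability $\frac12$. Then $x_0x_1x_2\ldots$ is a concatenation of independent \emph{blocks}, each equal to $0$ or $abc$ with probability $\frac12$. The mean length of a block is $2$. Let $C(z)$ and $D(z)$ be the transfer matrices across the two blocks. They are polynomials in $z$, with $C(0)=C$ and
\[
D(0)=\begin{bmatrix}-e&-1\\1&0\end{bmatrix}
\begin{bmatrix}-e^{-1}&-1\\1&0\end{bmatrix}
\begin{bmatrix}-e&-1\\1&0\end{bmatrix}=D .
\]
By the law of large numbers for the block lengths,\footnote{The factor is given as $\frac32$ in~\cite{DKS}. Its value plays no role.}
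\begin{equation}\label{induce}
L(C(z),D(z))=2L(z).
\end{equation}

\section{A probabilistic lemma}\label{sec:prob}

Let $M_n=B_n\cdots B_1$ be a product of independent factors, each equal to $C$ or $D$ with probability $\frac12$.

\begin{lemma}\label{walk}
The norm of $M_n$ is the modulus of one of its entries, and $\log\norm{M_n}$ differs by at most $1$ from $\abs{W_n}$, where $(W_n)$ is a simple symmetric random walk. Consequently,
\[
L(C,D)=0\qquad\text{and}\qquad \EE\log\norm{M_n}\ge\sqrt{n/3}-1 .
\]
\end{lemma}

\begin{proof}
Let $u=(1,0)^T$ and $S_n=\log\norm{M_nu}$. The matrix $M_n$ is diagonal or antidiagonal with determinant $1$. So its nonzero entries have moduli $e^{\pm S_n}$, and its norm is $e^{\abs{S_n}}$.

Put $\sigma_k=1$ if $M_ku$ is horizontal and $\sigma_k=-1$ if it is vertical, with $\sigma_0=1$. A factor $B_k=C$ reverses this sign and preserves the length of the vector. A factor $B_k=D$ preserves the sign and multiplies the length by $e^{\sigma_k}$. Hence $\sigma_1,\sigma_2,\ldots$ are independent fair signs, and in both cases $S_k-S_{k-1}=\frac12(\sigma_{k-1}+\sigma_k)$. Summing,
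\[
S_n=W_n+\tfrac12(1-\sigma_n),\qquad\text{where } W_n=\sigma_1+\dots+\sigma_n .
\]
Finally, $W_n/n\to0$ almost surely, and H\"older's inequality with $\EE W_n^2=n$ and $\EE W_n^4\le3n^2$ gives $\EE\abs{W_n}\ge(\EE W_n^2)^{3/2}(\EE W_n^4)^{-1/2}\ge\sqrt{n/3}$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}

\begin{lemma}\label{minor}
Let $\Lambda\subset\Z$ be finite, and let $F$ be obtained from $\Lambda$ by deleting $k$ sites. Then for every $\ep>0$,
\[
\abs{\det H_F}\le\ep^{-k}\prod_{i=1}^{\abs\Lambda}\max\{\abs{\lambda_i},\ep\},
\]
where the $\lambda_i$ are the eigenvalues of $H_\Lambda$.
\end{lemma}

\begin{proof}
Order the eigenvalues by decreasing modulus and let $d=\abs F$. The minor $\det H_F$ is an entry of the exterior power $\wedge^dH_\Lambda$, whose norm is $\abs{\lambda_1\cdots\lambda_d}$. Each of the other $k$ factors in the product is at least $\ep$.
\end{proof}

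Both theorems follow from the next estimate.

\begin{proposition}\label{key}
For $0<\ep\le e^{-1}$,
\[
J(\ep):=\int\log\max\{\abs E,\ep\}\,dN(E)\ \ge\ \frac1{200\log\frac1\ep}.
\]
\end{proposition}

\begin{proof}
Let $s=\log\frac1\ep\ge1$ and $n=\lceil300s^2\rceil$. Let $\Lambda$ be the interval occupied by the first $m(n+1)$ blocks. Delete every $(n+1)$-th block, which removes at most $3m$ sites. There remain $m$ intervals $I_1,\dots,I_m$, no two of them adjacent, and the matrices $A_0^{I_j}$ are independent copies of $M_n$.

By Lemma~\ref{walk} and~\eqref{entries}, we can delete at most two endpoints from $I_j$ to get an interval $F_j$ with $\abs{\det H_{F_j}}=\norm{A_0^{I_j}}$. If $F=F_1\cup\dots\cup F_m$, then $H_F$ is the direct sum of the $H_{F_j}$. At most $5m$ sites have been deleted in all, so Lemma~\ref{minor} gives
\[
\sum_{j=1}^m\log\norm{A_0^{I_j}}=\log\abs{\det H_F}
\le5ms+\sum_{i=1}^{\abs\Lambda}\log\max\{\abs{\lambda_i},\ep\}.
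\]
Divide by $m$ and let $m\to\infty$. Almost surely $\abs\Lambda/m\to2(n+1)$. The law of large numbers on the left and the definition of $N$ on the right yield
\begin{equation}\label{balance}
\EE\log\norm{M_n}\le5s+2(n+1)J(\ep).
\end{equation}
By Lemma~\ref{walk} the left side is at least $10s-1\ge9s$. Since $2(n+1)\le800s^2$, we get $J(\ep)\ge4s/(800s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By~\eqref{thouless}, \eqref{induce} and Lemma~\ref{walk}, $\int\log\abs E\,dN(E)=L(0)=0$. Subtracting this from $J(\ep)$ and using Tonelli's theorem, we find
\begin{equation}\label{jensen}
J(\ep)=\int_{\abs E<\ep}\log\frac{\ep}{\abs E}\,dN(E)
=\int_0^\ep\frac{N(t)-N(-t)}{t}\,dt .
\end{equation}
If $N$ were $(1,\beta)$-log-H\"older continuous at $0$ with $\beta>2$, the last integral would be $O\bigl((\log\frac1\ep)^{1-\beta}\bigr)$. As $\ep\to0$, this contradicts Proposition~\ref{key}.
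\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec:thm2}

For real $E$, Poisson's formula in the upper half-plane reads
\[
\log\abs{E-i\ep}=\frac1\pi\int_\R\frac{\ep\,\log\abs{E-t}}{t^2+\ep^2}\,dt .
\]
Integrate it against $dN(E)$. Fubini's theorem applies, because $\log\abs{E-t}\le\log(\abs t+5)$ on the support of $dN$. Since $\max\{\abs E,\ep\}\le\abs{E-i\ep}$, formula~\eqref{thouless} gives
\[
J(\ep)\le\frac1\pi\int_\R\frac{\ep\,L(t)}{t^2+\ep^2}\,dt .
\]
Take $\ep=r^2$. As $0\le L(t)\le\log(\abs t+5)$, the region $\abs t>r$ contributes $O(r)$ to the right side, and the rest is at most $\sup_{\abs t\le r}L(t)$. By Proposition~\ref{key} and~\eqref{induce},
\begin{equation}\label{lower}
\sup_{-r\le t\le r}L(C(t),D(t))\ \ge\ \frac1{200\log\frac1r}-O(r).
\end{equation}
These cocycles are real and lie within distance $O(r)$ of $(C,D)$, where the LE vanishes. If $\gamma>1$ or $\beta>1$, then $(\gamma,\beta)$-log-H\"older continuity at $(C,D)$ would make the supremum $o(1/\log\frac1r)$, contrary to~\eqref{lower}. \qed

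\section{Optimality of the exponents}\label{sec:opt}

Neither theorem can be extended to further values of the parameters.

\begin{proposition}\label{upper}
For all $C',D'\in\SL_2(\C)$ within distance $r$ of $(C,D)$ we have $L(C',D')=O(1/\log\frac1r)$ as $r\to0$. Moreover, for small $\ep>0$, the increment $N(\ep)-N(-\ep)$ lies between two positive constant multiples of $(\log\frac1\ep)^{-2}$.
\end{proposition}

\begin{proof}
Let $k=\lfloor\frac14\log\frac1r\rfloor$, and let $\tau$ be the first time at which $\abs{W_n}=k$, so that $\EE\tau=k^2$. By Lemma~\ref{walk}, $\norm{M_j^{\pm1}}\le e^{k+1}$ for $0\le j\le\tau$. Replace $C,D$ by $C',D'$ in $B_j$ and $M_j$ to define $B_j'$ and $M_j'$. Then $M_\tau'=M_\tau R_\tau\cdots R_1$, where
\[
R_j=M_j^{-1}B_j'M_{j-1}=\mathrm{Id}+M_j^{-1}(B_j'-B_j)M_{j-1}.
\]
Hence $\log\norm{M_\tau'}\le k+1+\tau re^{2k+2}$. Restarting at $\tau$, and so on, cuts the sequence of factors into independent, identically distributed words. By submultiplicativity and the law of large numbers,
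\[
L(C',D')\le\frac{k+1}{k^2}+re^{2k+2}=O\bigl(1/\log\tfrac1r\bigr).
\]

In particular, there is $K\ge1$ such that $J(\ep)\le L(i\ep)\le K/s$ for all small $\ep$, where $s=\log\frac1\ep$. The function $\Delta(t)=N(t)-N(-t)$ is non-decreasing. So~\eqref{jensen} and Proposition~\ref{key} give, with $p=400K$,
\[
\frac s2\,\Delta(\ep)\le J(\sqrt\ep)\le\frac{2K}s
\qquad\text{and}\qquad
ps\,\Delta(\ep)\ge J(\ep)-J(\ep^p)\ge\frac1{400s}. \qedhere
\]
\end{proof}

Estimate~\eqref{lower} concerns a supremum over real energies, and the method does not locate the energies at which the LE is large. The results of~\cite{DSS2} for commuting matrices suggest a question: does $L(C(t),D(t))\log\frac1{\abs t}$ tend to $1$ as $t\to0$ in $\R$?

\end{document}
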